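# Complete Classification of Twist-Stable Color-Hall Insulators: SU(N) Fermions in Optical Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the insulators of $N$-color lattice fermions that remain gapped under all color-dependent boundary twists, without assuming that color is conserved. Up to the addition of atomic orbitals, their phases are labeled by $2^{2N-3}+2^{N-1}$ independent integers, and every set of labels is realized by nearest-neighbor hopping and on-site color flips. For SU(3) fermions there are twelve invariants rather than three: the nine entries of the Chern matrix, which need not be symmetric, two Chern numbers per unit length, and a second Chern number. On-site interactions remove the last of these and preserve the other eleven. We also give three-color Harper models that lie in different phases but have the same charge-charge, color-charge and color-color Chern numbers.

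---

The Hall conductance of a band insulator is a Chern number [1], and it can be computed by twisting the boundary conditions of a finite sample [2]. Twisting each internal state separately produces a matrix of Chern numbers. This matrix was introduced for quantum Hall bilayers [3] and then applied to quantum spin-Hall systems in which spin is not conserved [4]. Yau and Sá de Melo extended it to SU(3) fermions with color-orbit and color-flip fields. They proposed that three contractions of the matrix classify the insulating phases [5]. Later work has studied the same system in more detail [6] and in the presence of disorder [7].

When the twisted quantity is not conserved, the twist creates a physical seam in the lattice. Fu and Kane [8] and Fukui and Hatsugai [9] showed that the Chern matrix can then change through a gap closing on the seam alone. Prodan avoided the seam by defining one bulk Chern number for each isolated part of the spectrum of the projected spin operator [10]. These works leave open which Chern matrices occur, and whether two insulators with the same matrix can be deformed into each other with the twisted gap open. To our knowledge, neither question has been answered even for two components.

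In this paper, we answer both questions for every $N\ge2$. Every integer matrix occurs. The matrix is a complete invariant for $N=2$ but not for $N\ge 3$, and we find all the missing invariants. For $N=3$, we also determine exactly which of these phases merge under interactions. We use the K-theory approach to insulators and their defects [11–13]. The new elements are the algebra of color-twisted translations, its generators, and their realization in lattices of the type studied in Ref. [5].

*Hamiltonian:* Consider $L_x\times L_y$ unit cells, each containing finitely many orbitals. Every orbital has a color $c\in\{1,\dots,N\}$, and $\Pi_c$ projects onto color $c$. The twisted translation $U_{xc}$ acts on the cell coordinates by

$$
(U_{xc}\psi)(x,y)=\psi(x+1,y),\qquad \psi(L_x+1,y)\equiv e^{i\phi_{xc}}\psi(1,y),
$$

and $U_{yc}$ is defined in the same way. Energies are measured from the chemical potential. We say that a Hamiltonian has *standard form* if

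$$
H=V+\sum_{\ell=x,y}\sum_{c=1}^{N}\left(T_{\ell c}U_{\ell c}+{\rm h.c.}\right),\qquad T_{\ell c}=\Pi_cT_{\ell c}\Pi_c. \tag{1}
$$

Hopping between cells thus preserves color, while the Hermitian intracell matrix $V$ may flip it. The model of Ref. [5] at flux ratio $\alpha=p/q$ has this form, with a $q\times1$ cell.

More generally, we allow any Hermitian matrix whose entries are polynomials in the noncommuting operators $U_{\ell c}^{\pm1}$. This includes longer-range and color-changing hopping.

We call $H$ *twist-stable* if there is a $\delta>0$ such that $H$ has no eigenvalue in $(-\delta,\delta)$, for all $2N$ angles $\phi_{\ell c}$ and all sufficiently large $L_x,L_y$. Under this condition the Chern matrix is defined, and its contractions equal the Chern numbers for simultaneous twists of several colors.

Two twist-stable Hamiltonians are in the *same phase* if, after atomic orbitals are added, they are joined by a continuous path of twist-stable Hamiltonians. The degree, the gap and the minimal lattice size must be uniform along the path. Atomic orbitals are decoupled levels of nonzero energy, either filled or empty.

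*Eigenspectrum:* We first remove the dependence on the lattice size. On the infinite lattice, put the phases $e^{i\phi_{xc}}$ on the bonds between $x=0$ and $x=1$, and do likewise along $y$. Let $\mathcal A$ be the C\*-algebra generated by the resulting $U_{\ell c}$. Its norm is the supremum of the operator norm over all twists.

Let $X$ be a polynomial matrix of degree at most $R$. Let $\chi_\Lambda$ project onto an $s\times s$ box $\Lambda$, and set $\kappa=\max_\Lambda\|\chi_\Lambda X\|$. The vector $\chi_\Lambda X\psi$ depends only on the values of $\psi$ in the concentric box $\Lambda^+$ of side $s+2R$. Summing over all positions of the box gives

$$
\|X\psi\|^2=s^{-2}\sum_\Lambda\|\chi_\Lambda X\psi\|^2\le s^{-2}\kappa^2\sum_\Lambda\|\chi_{\Lambda^+}\psi\|^2=(1+2R/s)^2\kappa^2\|\psi\|^2 .
$$

Hence $\kappa\le\|X\|\le(1+2R/s)\kappa$, on both the finite and the infinite lattice. For $L_x,L_y\ge2(s+2R)$ the two lattices contain the same configurations of boxes and seams, so they have the same $\kappa$.

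Now take $X=\Gamma^2-H^2$, with $\Gamma$ an upper bound on $\|H\|$. The gap of the finite lattice then converges to that of the infinite lattice, uniformly in the twists and on bounded sets of coefficients. Therefore, *$H$ is twist-stable if and only if it is invertible as a matrix over $\mathcal A$*. Along a continuous path of invertible Hamiltonians of bounded degree, the required uniformity follows by compactness.

*Chern matrix:* On a finite lattice, the projector $P$ onto the occupied states defines a vector bundle $E$ over the twist torus $\mathbb T^{2N}$. Its curvature is $F=P\,dP\wedge dP$, and its Chern character is ${\rm ch}(E)={\rm tr}\,e^{iF/2\pi}$. The Chern matrix is

$$
\mathcal C_{cc'}=\frac{i}{2\pi}\int_{(\phi_{xc},\,\phi_{yc'})}{\rm tr}\,F ,
$$

normalized so that an elementary Chern band contributes $\pm1$. For $N=3$, let $(m_R,m_G,m_B)=(1,0,-1)$. Ref. [5] forms the contractions

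$$
C^{\rm ch}_{\rm ch}=\sum\mathcal C_{cc'},\quad
C^{\rm ch}_{\rm co}=\sum m_c\mathcal C_{cc'},\quad
C^{\rm co}_{\rm ch}=\sum\mathcal C_{cc'}m_{c'},\quad
C^{\rm co}_{\rm co}=\sum m_c\mathcal C_{cc'}m_{c'},
$$

and identifies the second with the third.

To state the classification, we take color $N$ as a reference and define

$$
\vartheta_{\ell a}=\phi_{\ell a}-\phi_{\ell N}\quad(a<N),\qquad \vartheta_{\ell N}=\phi_{\ell N}.
$$

Call a set $I$ *admissible* if $I=\{N\}$ or $I\subseteq\{1,\dots,N-1\}$. For admissible sets, put

$$
\omega^\ell_I=\bigwedge_{a\in I}\frac{d\vartheta_{\ell a}}{2\pi}\quad(I\ne\emptyset),\qquad \omega^\ell_\emptyset=L_\ell .
$$

Below, $(I,I')$ runs over the pairs of admissible sets for which $|I|+|I'|$ is even and positive.

**Theorem 1.** *Let $N\ge2$.*

*(i) Every twist-stable Hamiltonian has unique integers $n_{II'}$ such that, on all sufficiently large lattices, the following holds in cohomology:*

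$$
{\rm ch}(E)={\rm rank}\,E+\sum_{(I,I')}n_{II'}\;\omega^x_I\wedge\omega^y_{I'}. \tag{2}
$$

*(ii) Two twist-stable Hamiltonians are in the same phase if and only if all their $n_{II'}$ agree. If both have standard form, the connecting path can be chosen in standard form.*

*(iii) Every choice of the integers $n_{II'}$ is realized by a Hamiltonian of standard form.*

There are $2^{N-2}$ admissible sets of even size and $2^{N-2}+1$ of odd size. The number of invariants is therefore

$$
4^{N-2}+(2^{N-2}+1)^2-1=2^{2N-3}+2^{N-1},
$$

which equals $4$, $12$ and $40$ for $N=2$, $3$ and $4$. The terms with $|I|=|I'|=1$ are the Chern matrix, written in the coordinates $\vartheta$. The change of coordinates is unimodular, so $\mathcal C$ can be any integer matrix.

For $N=3$, three further integers appear. The number $n_{\{1,2\},\emptyset}$ is the Chern number over $(\vartheta_{x1},\vartheta_{x2})$ per unit length of the seam, and $n_{\emptyset,\{1,2\}}$ is its analogue for the other seam. The number $n_{\{1,2\},\{1,2\}}$ is a second Chern number over the four relative angles. Thus each value of the three numbers of Ref. [5] is shared by a nine-parameter family of phases.

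We prove the theorem in the next three sections.

*Generators:* We use four standard facts [14,15].

1. Two projections over a unital C\*-algebra have the same class in $K_0$ if and only if they become homotopic after identical unit and zero blocks are added.
2. $K_0$ takes split exact sequences to direct sums.
3. Tensoring with a rank-one projection gives an isomorphism $K_0(\mathcal D)\to K_0(\mathcal D\otimes\mathcal K)$, where $\mathcal K$ is the algebra of compact operators.
4. $K^0(\mathbb T^m)$ is generated by the trivial line bundle and one Bott class for each coordinate subtorus $\mathbb T^g$ of positive even dimension. This class is the pullback of a generator of $\widetilde K^0(S^g)$ by a map $\mathbb T^g\to S^g$ of degree one. Its Chern character is $\pm\bigwedge_j d\theta_j/2\pi$.

We have $\mathcal A=\mathcal B\otimes\mathcal B$, with the spatial tensor product, where $\mathcal B$ is generated by the $N$ twisted translations of a single chain. As generators of $\mathcal B$ we take

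$$
W_N=U_N,\qquad W_a=U_aU_N^{-1}=1+(e^{i\vartheta_a}-1)\pi_0\quad(a<N),
$$

where $\pi_0$ projects onto the site $x=0$.

Multiplying $\psi(x)$ by $e^{i\phi_N}$ for $x\ge1$ turns $W_N$ into the untwisted shift $S$ and leaves the other $W_a$ unchanged. By the Stone–Weierstrass theorem, the functions $e^{i\vartheta_a}-1$ generate $\mathcal C_0=C_0(\mathbb T^{N-1}\setminus\{0\})$. The operators $S^j\pi_0S^{-k}$ span a dense subspace of $\mathcal K$. Hence $\mathcal B=\mathcal C_0\otimes\mathcal K+C^*(S)$, and evaluation at zero relative twist gives a split exact sequence

$$
0\longrightarrow\mathcal C_0\otimes\mathcal K\longrightarrow\mathcal B\longrightarrow C^*(S)\cong C(\mathbb T)\longrightarrow0 .
$$

This sequence remains split exact after tensoring with any C\*-algebra $\mathcal D$. The map $f\mapsto f\otimes\pi_0$ is the restriction to $\mathcal C_0$ of the homomorphism $C(\mathbb T^{N-1})\to\mathcal B$ that sends $e^{i\vartheta_a}$ to $W_a$. By facts 2 and 3, $K_0(\mathcal B\otimes\mathcal D)$ is generated by the images of $K_0(C(\mathbb T)\otimes\mathcal D)$ and $K_0(C(\mathbb T^{N-1})\otimes\mathcal D)$.

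Apply this statement to each factor of $\mathcal A$ in turn, and then use fact 4. It follows that $K_0(\mathcal A)$ is generated by $[1]$ and one Bott class for each pair $(I,I')$. That class is built from the commuting unitaries $W_{xa}$ with $a\in I$ and $W_{yb}$ with $b\in I'$.

List these unitaries as $v_1,\dots,v_g$, where $g=|I|+|I'|$. Choose anticommuting Hermitian matrices $\gamma_0,\dots,\gamma_g$ of size $2^{g/2}$ with $\gamma_j^2=1$. We represent the Bott class by the lattice Dirac operator [16]

$$
D_{II'}=\sum_{j=1}^g\gamma_j\frac{v_j-v_j^\dagger}{2i}+\gamma_0\Big(g-1-\sum_{j=1}^g\frac{v_j+v_j^\dagger}{2}\Big). \tag{3}
$$

For $v_j=e^{i\theta_j}$, the vector of coefficients of the $\gamma$ matrices never vanishes. It points along $-\gamma_0$ only at $\theta=0$, which is a regular point, so it defines a map $\mathbb T^g\to S^g$ of degree $\pm1$. Thus $D_{II'}$ is invertible, and its occupied states represent the Bott class up to sign and a multiple of $[1]$. Reversing the sign of $\gamma_1$ reverses the sign of the class.

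On a finite lattice, the Chern character of $D_{II'}$ is found by diagonalizing the $v_j$. There are three cases in the $x$ direction.

- If $I=\emptyset$, there are $L_x$ identical copies, which give the factor $\omega^x_\emptyset=L_x$.
- If $I$ is a nonempty subset of $\{1,\dots,N-1\}$, the column $x=L_x$ has $\theta_a=\vartheta_{xa}$ and gives $\omega^x_I$. In every other column these angles are zero, and the contribution vanishes.
- If $I=\{N\}$, the eigenvalues of $W_{xN}$ are $e^{ik}$ with $L_xk=\vartheta_{xN}$ modulo $2\pi$. Summing $dk/2\pi$ over the $L_x$ branches gives $\omega^x_{\{N\}}$. This sum commutes with the exterior derivative, so it may be applied to cohomology classes.

The $y$ direction is treated in the same way. We label the two signs of $\gamma_1$ so that the resulting operators $D^\pm_{II'}$ satisfy

$$
{\rm ch}(E)={\rm rank}\,E\pm\omega^x_I\wedge\omega^y_{I'}. \tag{4}
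$$

*Completeness:* Suppose the occupied-state projections of $H$ and $H'$ have the same class in $K_0(\mathcal A)/\mathbb Z[1]$. Add filled atomic orbitals to make the classes equal. Then add empty ones to equalize the number of orbitals of each color, and order the orbitals so that the colors match.

By fact 1, the projections become homotopic after further identical atomic orbitals are added. The path $(1-\tau)H+\tau\,{\rm sgn}H$ is invertible. Hence $H$ and $H'$ are joined by a path of invertible Hermitian matrices over $\mathcal A$.

Polynomials are dense in $\mathcal A$, and invertibility is an open condition. We may therefore replace this path by a polygonal path $H_\tau$ with polynomial vertices and the same endpoints. So $H$ and $H'$ are in the same phase.

Since the Bott classes generate $K_0(\mathcal A)/\mathbb Z[1]$, every twist-stable $H$ is in the phase of a direct sum of operators $D^\pm_{II'}$. On a large lattice, a twist-stable path preserves the isomorphism class of $E$, and atomic orbitals change only the rank term of ${\rm ch}(E)$. Equation (4) then gives Eq. (2).

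The forms $\omega^x_I\wedge\omega^y_{I'}$ are linearly independent in cohomology. The integers $n_{II'}$ are therefore unique and constant within a phase. Conversely, Hamiltonians with equal $n_{II'}$ are in the phase of the same direct sum. This proves Theorem 1, apart from the statements about standard form.

*Standard form:* We adapt the self-adjoint linearization of noncommutative polynomials (see, for example, Ref. [17]) so that hopping preserves color. Let $H$ have standard form, and consider

$$
h=H+G_0+\sum_w(G_w\,w+{\rm h.c.}).
$$

Here $G_0=G_0^\dagger$ and $G_w$ are constant matrices, and $w=\lambda_d\cdots\lambda_1$ runs over finitely many words in the letters $U_{\ell c}^{\pm1}$. Taking $H=0$ gives an arbitrary polynomial Hamiltonian.

For each word we add a *wire*. It consists of blocks of orbitals $\xi_0,\dots,\xi_d$ and $\chi_0,\dots,\chi_d$, each of the same size as the original block $\psi$. Define

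$$
\mathcal L=\psi^\dagger(H+G_0)\psi+\sum_w\Big[\psi^\dagger G_w\xi_d+\chi_0^\dagger(\xi_0-\psi)+\sum_{i=1}^d\chi_i^\dagger(\xi_i-\lambda_i\xi_{i-1})+{\rm h.c.}\Big]. \tag{5}
$$

Give $\chi_i$ and $\xi_{i-1}$ the color of the letter $\lambda_i$, and give $\chi_0$ and $\xi_d$ any color. Then $\mathcal L$ has standard form.

In the basis $(\xi,\chi)$, the block of $\mathcal L$ that acts on the wires is

$$
K=\begin{pmatrix}0&Y^\dagger\\Y&0\end{pmatrix},
$$

where $Y$ is lower bidiagonal with unit diagonal. Thus $Y^{-1}$ is a polynomial, and $(Y^{-1})_{d0}=w$ on each wire. Let $Q$ be the block that couples $\psi$ to the wires. The Schur complement is $H+G_0-Q^\dagger K^{-1}Q=h$, so

$$
\mathcal L=Z^\dagger(h\oplus K)Z,\qquad Z=\begin{pmatrix}1&0\\K^{-1}Q&1\end{pmatrix}.
$$

In particular, $\mathcal L$ is twist-stable exactly when $h$ is. Scale $K^{-1}Q$ to zero in $Z$, and then scale the hopping terms in $K$ to zero. This deforms $\mathcal L$ into $h$ plus atomic orbitals. Taking $h$ to be a direct sum of the operators $D^\pm_{II'}$ proves (iii).

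Now let $H$ and $H'$ have standard form and be joined by the polygonal path $H_\tau$. Write

$$
H_\tau=(1-\tau)H+\tau H'+G_0(\tau)+\sum_w\big(G_w(\tau)\,w+{\rm h.c.}\big),
$$

with continuous coefficients that vanish at $\tau=0$ and $\tau=1$. Equation (5), with $H$ replaced by $(1-\tau)H+\tau H'$, gives a twist-stable path of standard form.

At either endpoint all $G_w$ vanish. The couplings $\chi_0^\dagger\psi$ and the hopping along the wires can then be scaled to zero without changing the Schur complement. This leaves $H$ or $H'$ plus atomic orbitals, and completes the proof of Theorem 1. ∎

*Interactions:* We now allow the second-quantized form of Eq. (1) to be supplemented by the same number-conserving interaction in every cell. Twist stability then means a unique ground state in Fock space, with a gap that is uniform in the twists and the lattice size. For free fermions this agrees with the earlier definition.

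Interactions are known to reduce other free-fermion classifications [18]. Here the reduction can be found exactly.

**Theorem 2.** *Let $N=3$. Two free twist-stable Hamiltonians of standard form can be joined, after adding atomic orbitals, by a twist-stable path with on-site interactions if and only if they have the same $\mathcal C$, $n_{\{1,2\},\emptyset}$ and $n_{\emptyset,\{1,2\}}$.*

Along such a path the ground state defines a line bundle over $\mathbb T^6$, whose first Chern class is constant. For free fermions this bundle is $\det E$, and by Eq. (2) its first Chern class determines the eleven listed integers. This proves necessity.

For sufficiency, Theorem 1 shows that it is enough to trivialize one standard-form representative of $D=D^\pm_{\{1,2\},\{1,2\}}$. We use mediator orbitals, in the spirit of perturbation gadgets [19].

The operator $D$ acts within each cell $\mathbf r$ as a $4\times4$ matrix $D(z_{\mathbf r})$. Here $z_{\mathbf r}\in\mathbb T^4$ collects the values of $W_{x1},W_{x2},W_{y1},W_{y2}$ at $\mathbf r$. The second-quantized operator $\hat D(z)$ has a unique ground state, which lies in the six-dimensional two-particle sector. This state defines a map $\mathbb T^4\to\mathbb{CP}^5$ that factors through $S^4$. Since $\pi_4(\mathbb{CP}^5)=0$, the map is null-homotopic.

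Interpolate linearly from $\hat D(z)$ to minus its ground-state projector, and follow the null-homotopy. Then interpolate to $\hat D(z_0)$ for a fixed $z_0$. The result is a path $\hat h_\tau(z)$ of number-conserving operators with unique ground states. By uniform approximation, we may take it to be polygonal in $\tau$, with trigonometric polynomials in $z$ as vertices. It remains to produce this path on the lattice.

Use wires with one orbital per node, whose words $w_j$ are monomials in the four operators $W$ and their inverses. Each such wire returns to its starting cell, so the lattice splits into independent finite clusters, one for each $\mathbf r$. A change of phases along the wire moves all twist dependence to its last coupling. We couple the wires to the four central orbitals by

$$
\epsilon^2\hat O+\epsilon\sum_j\left(w_j(z)\,\hat B_j^\dagger\xi_{j,d}-\chi_{j,0}^\dagger\hat A_j+{\rm h.c.}\right). \tag{6}
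$$

The operators $\hat O$, $\hat A_j$ and $\hat B_j$ act on the central orbitals. The first is Hermitian and conserves particle number, and the other two lower it by one. In the original gauge, all these terms are on-site and independent of the twist.

The wires have a unique gapped ground state, and their matrix $K$ is now independent of $z$. For a coupling $\epsilon\sum_i(f_i^\dagger X_i+{\rm h.c.})$ to wire modes $f_i$, the first-order term vanishes. Summing over particle and hole excitations gives the second-order term

$$
-\frac{\epsilon^2}{2}\sum_{i,k}\Big((|K|^{-1})_{ik}\{X_i^\dagger,X_k\}+(K^{-1})_{ik}[X_i^\dagger,X_k]\Big).
$$

In the basis $(\xi,\chi)$, the matrix $|K|^{-1}$ is block diagonal and $K^{-1}$ is off-diagonal, with $(K^{-1})_{\xi_d\chi_0}=1$. Up to a constant, the low-energy Hamiltonian of a cluster is therefore

$$
\epsilon^2\Big[\hat O+\hat O'+\tfrac12\sum_j\big(w_j(z)[\hat B_j^\dagger,\hat A_j]+{\rm h.c.}\big)\Big]+O(\epsilon^3). \tag{7}
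$$

Here $\hat O'$ is a combination of the anticommutators $\{\hat A_j^\dagger,\hat A_j\}$ and $\{\hat B_j^\dagger,\hat B_j\}$. It is independent of $z$, so it can be canceled by $\hat O$. When $\hat A_j$ and $\hat B_j$ are linear in the fermions, the model is of the free type (5), and Eq. (7) gives its Schur complement up to a scalar.

Let $|u\rangle$ and $|v\rangle$ be Fock basis states with the same particle number, and let $|s\rangle$ have one particle fewer. Choosing $\hat B^\dagger=|u\rangle\langle s|$ and $\hat A=|s\rangle\langle v|$ gives

$$
[\hat B^\dagger,\hat A]=|u\rangle\langle v|-\delta_{uv}|s\rangle\langle s| .
$$

Together with the identity, these commutators span all number-conserving operators. Hence Eq. (7) can reproduce any Hermitian number-conserving trigonometric polynomial, up to a scalar function of $z$ that does not affect the gap.

Write $\hat h_\tau=(1-\tau)\hat D(z)+\tau\hat D(z_0)+\hat g_\tau(z)$, so that $\hat g_0=\hat g_1=0$. Realize the first two terms with free couplings. Realize $\hat g_\tau$ with $\hat O$ and finitely many additional wires, whose commutators have continuous coefficients $b_j(\tau)$ that vanish at both ends. To obtain these coefficients, multiply $\hat A_j$ by $|b_j|^{1/2}$ and $\hat B_j^\dagger$ by $b_j/|b_j|^{1/2}$. Both factors extend continuously by zero.

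The cluster is finite dimensional, and $(\tau,z)$ ranges over a compact set. The error in Eq. (7) is therefore uniform. For a fixed small $\epsilon$, every cluster has a unique ground state with a gap of order $\epsilon^2$, and so does the whole lattice.

Both ends of the path are free, with Schur complements $\epsilon^2D$ and $\epsilon^2D(z_0)$. The second is constant, so by Theorem 1 it is in the atomic phase. This proves Theorem 2. ∎

*Phase Diagrams:* We first identify a regime in which the three numbers of Ref. [5] are sufficient. Let $H=H_0+H_1$. Suppose that $H_0$ has standard form, conserves every color, and has no Bloch energy in $(-\Delta,\Delta)$. Suppose also that $\|H_1\|<\Delta$ in the norm of $\mathcal A$. Then $H_0+\tau H_1$ is twist-stable for $0\le\tau\le1$.

For $H_0$, the bundle $E$ is a direct sum over colors, and the summand of color $c$ depends only on $(\phi_{xc},\phi_{yc})$. Thus $\mathcal C$ is diagonal and all other invariants vanish. For $N=3$, the three numbers then determine the phase:

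$$
\mathcal C_{GG}=C^{\rm ch}_{\rm ch}-C^{\rm co}_{\rm co},\qquad
\mathcal C_{RR}=\tfrac12\big(C^{\rm co}_{\rm co}+C^{\rm ch}_{\rm co}\big),\qquad
\mathcal C_{BB}=\tfrac12\big(C^{\rm co}_{\rm co}-C^{\rm ch}_{\rm co}\big).
$$

In the model of Ref. [5] with $\alpha=1/3$ and $t_x=t_y=t$, the lower Harper gap is $(-2t,(1-\sqrt3)t)$. With the chemical potential at its center, the criterion holds for $|h_x|<(3-\sqrt3)t/2$ and every color-orbit parameter $k_T$. The matrix $\mathcal C$ is then the identity, up to an orientation sign. This confirms the reported values $(3,0,2)$.

Nondiagonal matrices already occur with one orbital per color and site. Keep $\alpha=1/3$ and the color-flip term $-h_x\mathbf J_x$, where $\mathbf J_x$ is the spin-1 matrix. Let only color $c$ tunnel along $x$ and only color $c'$ tunnel along $y$, both with amplitude $t$.

The Hamiltonian then depends only on $\phi_{xc}$ and $\phi_{yc'}$, and these angles act exactly like a color-independent twist. Every bulk gap is therefore twist-stable. The only possible nonzero entry of the Chern matrix is $\mathcal C_{cc'}$, which equals the ordinary Chern number of the gap.

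For $h_x\gg t$, the lowest states are polarized along $u=(1/2,1/\sqrt2,1/2)$. Projection onto $u$ gives a Harper model with hoppings $t_1=tu_c^2$ and $t_2=tu_{c'}^2$. Its energies $\varepsilon$ satisfy

$$
\left|\varepsilon^3-3(t_1^2+t_2^2)\varepsilon\right|\le2(t_1^3+t_2^3)<2(t_1^2+t_2^2)^{3/2}.
$$

Hence $\varepsilon=-(t_1^2+t_2^2)^{1/2}$ lies in the first gap. The Chern number of this gap is $+1$ for a suitable sign of the flux [1]. The coupling to the other eigenstates of $\mathbf J_x$ changes the Schur complement by $O(t^2/h_x)$, so it can be restored without closing the gap.

The choices $(c,c')=(G,R)$, $(G,G)$ and $(G,B)$ now give three different phases. All three have

$$
\big(C^{\rm ch}_{\rm ch},C^{\rm ch}_{\rm co},C^{\rm co}_{\rm co}\big)=(1,0,0),
$$

while $C^{\rm co}_{\rm ch}=1$, $0$ and $-1$, respectively. The identity $C^{\rm ch}_{\rm co}=C^{\rm co}_{\rm ch}$ therefore fails in general.

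A fourth integer is needed even if one requires a gap only for twists of the form $\phi_{\ell c}=\phi_\ell+m_c\theta_\ell$. For these twists $U_{\ell B}=U_{\ell G}U_{\ell R}^{-1}U_{\ell G}$, so Theorem 1 applies with $N=2$. The four contractions are then independent and complete.

The same models separate $\mathcal C$ from the projected-spin Chern numbers of Ref. [10]. Replace the on-site term by $-h\,uu^\dagger$, where $u$ is a real unit vector with no zero component, and take $h$ large. The matrix $\mathcal C$ does not depend on $u$. If $u$ is close to the axis of a color $c''$, the spectrum of $P\mathbf J_zP$ on the occupied states lies near $m_{c''}$. The projected construction then assigns the whole Chern number to $c''$. Since $c$, $c'$ and $c''$ can be chosen freely, neither set of invariants determines the other.

The invariants of Theorem 1 describe the insulator together with its seams, in agreement with Refs. [8,9], and they need not count edge states. For example, take $G$ as the reference color and $I=I'=\{R\}$. The standard form of $D^+_{II'}$ has $C^{\rm co}_{\rm co}=1$. Yet it consists of decoupled clusters, so a sample made of whole clusters has no states in the gap.

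Finally, a bulk gap alone does not imply twist stability. In the model of Ref. [5] at $k_T=0$, the twist $\phi_{xG}=\pi$ reverses $\mathbf J_x$ across the seam. The seam then joins the sectors $\mathbf J_x=+1$ and $\mathbf J_x=-1$, and it is gapless whenever their Chern numbers differ [20]. In those regions one can instead define the colors as the eigenstates of $\mathbf J_x$, and the weak-breaking criterion above then applies for small $k_T$. Theorem 1 holds for either choice of basis. We have not recomputed the numerical phase diagrams of Refs. [5,6].

*Conclusions:* We obtained the complete stable classification of periodic, twist-stable insulators of $N$-color free fermions. The Chern matrix is an arbitrary integer matrix, and it determines the phase only for $N=2$. For SU(3) fermions the phases form the group $\mathbb Z^{12}$, which on-site interactions reduce to exactly $\mathbb Z^{11}$. The three-number classification is recovered when color conservation is weakly broken. Our results do not cover disorder, the interacting reduction for $N\ge4$, or interacting phases that contain no free-fermion Hamiltonian.

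---

[1] D. J. Thouless, M. Kohmoto, M. P. Nightingale, and M. den Nijs, Phys. Rev. Lett. **49**, 405 (1982).

[2] Q. Niu, D. J. Thouless, and Y.-S. Wu, Phys. Rev. B **31**, 3372 (1985).

[3] D. N. Sheng, L. Balents, and Z. Wang, Phys. Rev. Lett. **91**, 116802 (2003).

[4] D. N. Sheng, Z. Y. Weng, L. Sheng, and F. D. M. Haldane, Phys. Rev. Lett. **97**, 036808 (2006).

[5] M. H. Yau and C. A. R. Sá de Melo, arXiv:1904.12791.

[6] M. H. Yau and C. A. R. Sá de Melo, arXiv:2011.07139.

[7] B. Alluf and C. A. R. Sá de Melo, arXiv:2607.02274.

[8] L. Fu and C. L. Kane, Phys. Rev. B **74**, 195312 (2006).

[9] T. Fukui and Y. Hatsugai, Phys. Rev. B **75**, 121403 (2007).

[10] E. Prodan, Phys. Rev. B **80**, 125327 (2009).

[11] A. Kitaev, AIP Conf. Proc. **1134**, 22 (2009).

[12] J. C. Y. Teo and C. L. Kane, Phys. Rev. B **82**, 115120 (2010).

[13] D. Polo Ojito, E. Prodan, and T. Stoiber, arXiv:2410.24097.

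[14] M. Rørdam, F. Larsen, and N. Laustsen, *An Introduction to K-Theory for C\*-Algebras* (Cambridge University Press, 2000).

[15] M. Karoubi, *K-Theory: An Introduction* (Springer, 1978).

[16] X.-L. Qi, T. L. Hughes, and S.-C. Zhang, Phys. Rev. B **78**, 195424 (2008).

[17] L. Erdős, T. Krüger, and Y. Nemish, arXiv:1804.11340, Appendix A.

[18] L. Fidkowski and A. Kitaev, Phys. Rev. B **81**, 134509 (2010).

[19] J. Kempe, A. Kitaev, and O. Regev, SIAM J. Comput. **35**, 1070 (2006).

[20] M. Kotani, H. Schulz-Baldes, and C. Villegas-Blas, J. Math. Phys. **55**, 121901 (2014).
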